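\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\fsig}{s}
\newcommand{\sst}{\operatorname{s}^{*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem*{theoremD*}{Theorem D}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
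\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Colength, Hilbert--Kunz multiplicity, and finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be an F-finite local ring of prime characteristic. Ma, Quy and Smirnov asked whether the relative drop of Hilbert--Kunz multiplicity between tightly closed ideals is bounded below by a positive constant. We determine the optimal constant. For a complete domain of dimension at least two it is the asymptotic free rank of Frobenius after base change to $R^+$, and it is positive exactly when one module-finite extension computes tight closure in every module. The answer is thus yes for all finite quotient singularities, tame or wild, and no for the cone over an elliptic curve.

When the residue field of such a domain is algebraically closed, we prove that the Hilbert--Kunz multiplicities of its ideals are either dense modulo $1$ or have a common denominator, and that the second case occurs exactly when some faithful module has finite F-representation type. We also show that tight closure equals plus closure in every F-finite domain of finite F-representation type.
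\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $q$ run over the powers of $p$. By a theorem of Monsky \cite{Monsky}, each $\m$-primary ideal $I$ has a Hilbert--Kunz multiplicity
\[
\ehk(I)=\lim_{q\to\infty}\frac{\ell(R/I^{[q]})}{q^d}.
\]
This number detects tight closure: if $R$ is a complete domain and $I\subseteq J$, then $\ehk(I)=\ehk(J)$ exactly when $J\subseteq I^*$ \cite[Theorem 8.17]{HH90}. Our subject is the quantitative form of this statement, which is measured by
\[
\sst(R):=\inf_{\substack{I\subsetneq J,\ \sqrt I=\m\\ I=I^*,\ J=J^*}}\left\{\frac{\ehk(I)-\ehk(J)}{\ell(R/I)-\ell(R/J)}\right\}.
\]
For F-finite $R$, the same infimum taken over all ideals is the F-signature $\fsig(R)$ \cite{WY,PT}, which vanishes unless $R$ is strongly F-regular \cite{AL}. Ma, Quy and Smirnov asked whether $\sst(R)$ is always positive \cite[Question 27]{MQS}. Building on work of Hochster and Yao \cite{HY}, they proved that the infimum is positive when $R$ is excellent, reduced and equidimensional and $I$ is restricted to tight closures of parameter ideals \cite[Theorem D]{MQS}.

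We answer this question for all F-finite local rings of dimension at least two. The answer involves the absolute integral closure $R^+$ of a domain $R$, and the condition obtained by using $R^+$ as the target in the definition of strong F-regularity.

\begin{definition*}
An F-finite domain $R$ is \emph{virtually F-regular} if for every nonzero $a\in R$ there are $q$ and an $R$-linear map $R^{1/q}\to R^+$ that sends $a^{1/q}$ to $1$.
\end{definition*}

We write $\frk$ for the largest rank of a free direct summand, and $0^*_L$ for the tight closure of zero in a module $L$.

\begin{theoremA*}[=Theorems \ref{thm: virtual} and \ref{thm: main}]
Let $R$ be an F-finite complete local domain of dimension $d\geq2$. Then
\[
\sst(R)=\lim_{q\to\infty}\frac{\frk_{R^+}(R^+\otimes_RR^{1/q})}{\rank_RR^{1/q}},
\]
and the following are equivalent:
\begin{enumerate}
\item $\sst(R)>0$;
\item $R$ is virtually F-regular;
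\item there is a module-finite extension domain $S$ of $R$ such that $0^*_L=\ker(L\to S\otimes_RL)$ for every $R$-module $L$.
\end{enumerate}
\end{theoremA*}

Corollary \ref{cor: general} reduces the positivity question for an arbitrary F-finite local ring to this case. Condition (3) is strong. It implies that $I^*=IS\cap R$ for all ideals $I$, so that tight closure equals plus closure and commutes with localization. The first property is known for parameter ideals \cite{Smith94}, and both fail in general \cite{BM}. The closest earlier results go in the direction of sufficient conditions. Smith \cite{Smith01} obtained both properties for domains with an F-regular finite extension, and Yao \cite{Yao} proved localization for rings with a faithful module of finite F-representation type (FFRT). Theorem A produces the finite extension from a numerical hypothesis. The same construction shows that (3) holds for every F-finite domain in Yao's class (Corollary \ref{cor: FFRT}).

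In the remaining theorems, $R$ is a complete local domain of dimension $d\geq2$ with algebraically closed residue field. The formula in Theorem A lets us extend the transformation rule of Carvajal-Rojas, Schwede and Tucker \cite{CRST} beyond strongly F-regular rings, and in particular to wild covers.

\begin{theoremB*}[=Theorem \ref{thm: covers}]
If $R\subseteq R'$ is a finite extension of domains of degree $n$, then $\sst(R')\leq n\sst(R)$. Equality holds if both rings are normal and the extension is \'etale in codimension one. In particular, if $R$ is normal and its regular locus has infinite \'etale fundamental group, then $\sst(R)=0$.
\end{theoremB*}

The question of Ma, Quy and Smirnov therefore has a negative answer already for $k[[x,y,z]]/(x^3+y^3+z^3)$ with $p\neq3$. When $\sst(R)$ is positive, it is the density of a single distinguished summand of $R^{1/q}$. In the strongly F-regular case that summand is $R$.

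\begin{theoremC*}[=Theorem \ref{thm: module} and Corollary \ref{cor: 1/p}]
If $\sst(R)>0$, then there is an indecomposable finitely generated maximal Cohen--Macaulay module $M$ such that $I^*=IM:_RM$ for all ideals $I$, and $M$ occurs in $R^{1/q}$ with multiplicity $\sst(R)q^d+o(q^d)$. Moreover, $\sst(R)\leq1/p$ unless the normalization of $R$ is strongly F-regular.
\end{theoremC*}

Some values, taken from Sections \ref{sec: infimum} and \ref{sec: denominators}, are collected below.

\vspace{.3cm}
\begin{center}
\begin{tabular}{|p{9.6cm}||p{3.7cm}|}
\hline
\multicolumn{2}{|c|}{The infimum for tightly closed ideals}\\
\hline
The ring $R$ & $\sst(R)$\\
\hline\hline
strongly F-regular & $\fsig(R)$\\
\hline
$k[[x_1,\dots,x_d]]^G$, $G$ finite and free in codimension one & $1/|G|$, even if $p\mid |G|$\\
\hline
$k[[x,y,z]]/(z^p-f(x,y))$, normal, not F-regular & $1/p$\\
\hline
of finite F-representation type & positive and rational\\
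\hline
a cone over a smooth curve of positive genus & $0$\\
\hline
\end{tabular}
\end{center}
\vspace{.3cm}

Finally, we compare the multiplicities of ideals that need not be nested. It is well known that FFRT forces Hilbert--Kunz multiplicities to be rational \cite{SVdB,Seibert,Yao}, and the proof gives a common denominator. We prove the converse.

\begin{theoremD*}[=Theorem \ref{thm: denominators}]
The numbers $\ehk(I)$, with $I$ an $\m$-primary ideal, are either dense modulo $\ZZ$ or rational with a common denominator. The second case occurs if and only if some faithful finitely generated $R$-module has FFRT. In particular, a strongly F-regular $R$ has FFRT if and only if its Hilbert--Kunz multiplicities have bounded denominators.
\end{theoremD*}

The main step in Theorem A is (1)$\Rightarrow$(2). A gap forces one power $q$ to be a test exponent, in the sense of \cite{HH00}, for all modules of finite length. Duality turns this into a $p$-linear operator on $R^{1/q}$ that fixes the $q$-th root of a test element. Linear forms compatible with this operator take values integral over $R$, and these values generate $S$. The last step is in the spirit of the equational lemmas of \cite{HH92,HL}.

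\section{Preliminaries}

All rings are commutative of prime characteristic $p$, and $q,q',q_0$ denote powers of $p$, with $1$ allowed. For an $R$-module $N$ and $q=p^e$ we write $N^{1/q}$ for $F^e_*N$. Unadorned $\otimes$ and $\Hom$ are over $R$. A \emph{finite extension} of a domain $R$ is a module-finite $R$-subalgebra of $R^+$. For any module $L$ over a domain $R$, we have $u\in0^*_L$ if there is $a\neq0$ with $a^{1/q}\otimes u=0$ in $R^{1/q}\otimes L$ for all $q\gg0$.

Given $x\in X$ and $y\in Y$, we write
\[
(X,x)\to(Y,y)
\]
if some $R$-linear map $X\to Y$ sends $x$ to $y$. This relation is transitive and is preserved by $(-)^{1/q}$. When it holds, $x\otimes u=0$ in $X\otimes L$ implies $y\otimes u=0$ in $Y\otimes L$.

\subsection*{Test elements and duality}
We need test elements in the following form.

\begin{lemma}\label{lem: test}
Let $R$ be an F-finite domain and $0\neq c_1\in R$. There is a nonzero multiple $c$ of $c_1$ with the following properties, for every $q$.
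\begin{enumerate}
\item If $0\neq a\in R$, then $(R^{1/q'},a^{1/q'})\to(R^{1/q},c^{1/q})$ for all $q'\gg0$.
\item $(R^{1/pq},c^{1/pq})\to(R^{1/q},c^{1/q})$.
\item If $S$ is a finite extension of $R$, then $(S,1)\to(R^{1/q},c^{1/q})$.
\end{enumerate}
Consequently, $u\in0^*_L$ if and only if $c^{1/q}\otimes u=0$ for all $q$. Also, $\ker(L\to S\otimes L)\subseteq0^*_L$ for every finite extension $S$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.6]{ST}, there is $c_0\neq0$ such that each $a\neq0$ satisfies $(R^{1/q'},a^{1/q'})\to(R,c_0)$ for some $q'$. Multiples of $c_0$ inherit this property, so we may assume that $c_1$ divides $c_0$. Choose $\psi\colon R^{1/p}\to R$ with $b=\psi(1)\neq0$, and put $c=b^2c_0$ and $r=b^{p-2}c_0^{p-1}$. Since $(rc)^{1/p}=bc_0$, the map $x\mapsto\psi(r^{1/p}x)$ sends $c^{1/p}$ to $c$. Taking $q$-th roots gives (2).

If $(R^{1/q'},a^{1/q'})\to(R,c)$, then taking $p$-th roots and applying (2) gives the same relation for $pq'$. This proves (1) for $q=1$, and the general case follows by taking roots. For (3), choose $a\neq0$ with $(S,1)\to(R,a)$. Then $(S,1)\to(S^{1/q'},1)\to(R^{1/q'},a^{1/q'})$, and (1) applies. The last assertions follow from (1) and (3).
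\end{proof}

Let $E$ be an injective cogenerator for $R$, taken to be the injective hull of $k$ when $R$ is local, and put $Y^\vee=\Hom(Y,E)$. For finitely generated $X$ there is a natural isomorphism
\begin{equation}\label{eq: dual}
X\otimes Y^\vee\cong\Hom(X,Y)^\vee,\qquad x\otimes u\mapsto\bigl(\psi\mapsto u(\psi(x))\bigr).
\end{equation}
The next lemma is a finite length version of a criterion familiar from the model theory of modules; see \cite[Section 1.3]{Prest}.

\begin{lemma}\label{lem: pointed}
Let $R$ be a complete Noetherian local ring, $X$ and $Y$ finitely generated modules, $x\in X$ and $y\in Y$. Suppose that $x\otimes u=0$ implies $y\otimes u=0$ for every element $u$ of every module of finite length. Then $(X,x)\to(Y,y)$.
\end{lemma}

\begin{proof}
Let $Y_n=Y/\m^nY$, and let $Z_n$ be the set of maps $X\to Y_n$ sending $x$ to the class of $y$. If $Z_n$ were empty, some $u\in Y_n^\vee$ would vanish on $\{\psi(x):\psi\in\Hom(X,Y_n)\}$ but not on $y$. By \eqref{eq: dual} we would have $x\otimes u=0$ and $y\otimes u\neq0$. So each $Z_n$ is a coset of a module of finite length. By the Mittag-Leffler condition $\varprojlim Z_n$ is nonempty, and its elements are maps $X\to Y$ sending $x$ to $y$.
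\end{proof}

\subsection*{Uniform convergence}
For the rest of this section, $(R,\m,k)$ is an F-finite complete local domain of dimension $d\geq2$. Put $\gamma(q)=\rank R^{1/q}=q^d[k:k^q]$. A module $L$ of finite length has Hilbert--Kunz multiplicity $\ehk(L)=\lim\ell(R^{1/q}\otimes L)/\gamma(q)$, so that $\ehk(R/I)$ is the number denoted $\ehk(I)$ above.

By the Cohen--Gabber theorem \cite[Th\'eor\`eme 7.1]{GO}, $R$ is finite and generically separable over a power series subring $(A,\n,k)$. By \cite[Lemmas 6.4 and 6.5]{HH90}, there is $0\neq c_1\in A$ with $c_1R^{1/q}\subseteq R[A^{1/q}]\cong R\otimes_AA^{1/q}$ for all $q$. We fix a multiple $c$ of $c_1$ as in Lemma \ref{lem: test}. If $a\in A\setminus\n^{[q]}$, then $a^{1/q}$ is part of a basis of $A^{1/q}$ over $A$. Multiplying by $c$ and applying the corresponding coordinate map shows that
\begin{equation}\label{eq: A}
(R^{1/q},a^{1/q})\to(R,c)\qquad\text{for all }a\in A\setminus\n^{[q]}.
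\end{equation}

Let $\mf a$ be an $\m$-primary ideal. A functor $T$ on finitely generated modules has \emph{size $(\mf a,n)$} if $T=U/V$ for subfunctors $V\subseteq U$ of $X\mapsto(X/\mf aX)^n$. Such a functor is additive. The following lemma is the method of \cite{Tucker,PT}, stated for functors.

\begin{lemma}\label{lem: uniform}
There is a constant $C$, depending only on $R$ and $\mf a$, such that for every functor $T$ of size $(\mf a,n)$ the limit $\lambda(T)=\lim\ell(T(R^{1/q}))/\gamma(q)$ exists and
\[
\left|\lambda(T)-\frac{\ell(T(R^{1/q}))}{\gamma(q)}\right|\leq\frac{nC}{q}\qquad\text{for all }q.
\]
If $N$ is finitely generated and torsion-free, then $\ell(T(N^{1/q}))/\gamma(q)\to\rank(N)\lambda(T)$.
\end{lemma}

\begin{proof}
Let $N$ be torsion-free of rank $r$. Choose maps $R^r\to N$ and $N\to R^r$ whose two composites are multiplication by some $h\neq0$. Let $Y$ be either of the two modules.

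An endomorphism of a module of finite length has kernel and cokernel of equal length. Hence the length of the cokernel does not increase on passing to an invariant submodule or quotient. The cokernel of $h^{1/q}$ on $T(Y^{1/q})$ therefore has length at most
\[
n[k:k^q]\,\ell\bigl(Y/(\mf a^{[q]}+(h))Y\bigr)\leq nC_N\gamma(q)/q,
\]
where $C_N$ does not depend on $T$, $n$ or $q$. Since $h^{1/q}$ factors through the $q$-th root of the other module, we get
\[
\bigl|\ell(T(N^{1/q}))-r\,\ell(T(R^{1/q}))\bigr|\leq nC_N\gamma(q)/q.
\]
Apply this to $N=R^{1/p}$, divide by $\gamma(pq)=\gamma(p)\gamma(q)$, and sum the geometric series. This gives the first assertion, and the displayed estimate then gives the second.
\end{proof}

Let $W$ be a submodule of finite length of an arbitrary module $L$. Let $T_{W\subseteq L}(X)$ be the image of $X\otimes W\to X\otimes L$, and put $\lambda(W\subseteq L)=\lambda(T_{W\subseteq L})$. If $W$ has $n$ generators and is killed by $\mf a$, then this functor has size $(\mf a,n)$, whatever $L$ is. If $L$ has finite length, then
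\[
\lambda(W\subseteq L)=\ehk(L)-\ehk(L/W).
\]

\begin{lemma}\label{lem: positive}
If $W\not\subseteq0^*_L$, then $\lambda(W\subseteq L)>0$.
\end{lemma}

\begin{proof}
Choose $u\in W$ and $q_0$ with $c^{1/q_0}\otimes u\neq0$, and let $q=q_0q'$. By \eqref{eq: A}, every $a\in A\setminus\n^{[q']}$ satisfies $(R^{1/q},a^{1/q})\to(R^{1/q_0},c^{1/q_0})$, and so $a^{1/q}\otimes u\neq0$. Thus the ideal $\{a\in A:a^{1/q}\otimes u=0\}$ lies in $\n^{[q']}$. It follows that $T_{W\subseteq L}(R^{1/q})$ has length at least $[k:k^q](q')^d=\gamma(q)/q_0^d$.
\end{proof}

\subsection*{From modules to ideals}
Call a map $\theta\colon L\to L'$ of modules of finite length \emph{almost injective} if there is $h\neq0$ such that $h^{1/q}$ kills the kernel of $R^{1/q}\otimes L\to R^{1/q}\otimes L'$ for all $q$. That kernel then has length at most that of the cokernel of $h^{1/q}$ on $R^{1/q}\otimes L$, which is $O(\gamma(q)/q)$. Hence, for all $W\subseteq L$,
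\begin{equation}\label{eq: almost}
\lambda(W\subseteq L)=\lambda(\theta(W)\subseteq L')\qquad\text{and}\qquad\theta^{-1}(0^*_{L'})=0^*_L,
\end{equation}
the second equality being immediate from the definitions.

The next lemma is where the assumption $d\geq2$ is used. Brenner \cite{Brenner} makes a related passage from modules to ideals, in which the ring is allowed to change.

\begin{lemma}\label{lem: ideals}
For every module $L$ of finite length there are an $\m$-primary ideal $I$ and an almost injective map $L\to R/I$. They can be chosen so that $\ehk(I)-\ehk(L)\in\ZZ$.
\end{lemma}

\begin{proof}
Choose a system of parameters $x_1,\dots,x_d$ of $A$ that kills $L$, and write $L=R^n/K$ with $n\geq2$. Consider the ideals
\[
\mf q_j=(x_1,x_2)^j+(x_3,\dots,x_d)
\]
of $A$, and the linear form $y(v_1,\dots,v_n)=\sum_iv_ix_1^{i-1}x_2^{n-i}$. Put $I=\mf q_nR+y(K)$. Then $y$ induces a map $L\to R/I$ with image $\mf q_{n-1}R/I$.

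Choose a free $A$-submodule $F\subseteq R$ and $0\neq h\in A$ with $hR\subseteq F$. The $A$-module $F^{1/q}$ is free and $x_1,\dots,x_d$ is a regular sequence. So if $w\in(F^{1/q})^n$ and $y(w)\in\mf q_nF^{1/q}$, then $w\in\mf q_1(F^{1/q})^n$.

Now let $X=R^{1/q}$, let $KX$ be the image of $K\otimes X$ in $X^n$, and suppose that $v\in X^n$ satisfies $y(v)\in IX$. After changing $v$ by an element of $KX$ we have $y(v)\in\mf q_nX$. The previous paragraph, applied to $w=h^{1/q}v$, gives $h^{1/q}v\in\mf q_1X^n\subseteq KX$. Thus the map is almost injective. Finally, \eqref{eq: almost} gives
\[
\ehk(I)-\ehk(L)=\ehk(\mf q_{n-1}R)=\rank_A(R)\,\ell(A/\mf q_{n-1})\in\ZZ.\qedhere
\]
\end{proof}

\section{Tight closure and finite extensions}

In this section $R$ is an F-finite domain, not necessarily local, and $c$ is as in Lemma \ref{lem: test}. The following lemma is the source of our finite extensions.

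\begin{lemma}\label{lem: fixed}
Let $X$ be a finitely generated torsion-free $R$-module, and let $\sigma\colon X\to X$ be an additive map with $\sigma(rx)=r^p\sigma(x)$ for $r\in R$. If $0\neq x_0\in X$ is fixed by $\sigma$, then $(X,x_0)\to(R^+,1)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the fraction field of $R^+$, which is algebraically closed. Extend $\sigma$ to $V=X\otimes\Omega$ by $\sigma(x\otimes t)=\sigma(x)\otimes t^p$. By the structure theorem for $p$-linear maps \cite[\S14]{Mumford},
\[
V=V_{\rm nil}\oplus(V^\sigma\otimes_{\mathbb F_p}\Omega),
\]
where $\sigma$ is nilpotent on $V_{\rm nil}$ and $V^\sigma$ is the set of fixed vectors. Extend $x_0$ to an $\mathbb F_p$-basis of $V^\sigma$. Let $\varphi\colon V\to\Omega$ be the linear form that sends $x_0$ to $1$ and kills $V_{\rm nil}$ and the other basis vectors. Then $\varphi(\sigma(v))=\varphi(v)^p$ for all $v$.

So $\varphi(X)$ is a finitely generated $R$-submodule of $\Omega$ that is closed under $p$-th powers. For $t\in\varphi(X)$, the submodule generated by $t,t^p,t^{p^2},\dots$ is then finitely generated, which gives a monic equation for $t$ over $R$. Hence $\varphi(X)\subseteq R^+$.
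\end{proof}

For a module $X$, put
\[
W_q(X)=\{x\in X:(R^{1/q},c^{1/q})\to(X,x)\}.
\]
These submodules are compatible with finite direct sums, and they increase with $q$ by Lemma \ref{lem: test} (2).

\begin{theorem}\label{thm: virtual}
For an F-finite domain $R$ the following are equivalent:
\begin{enumerate}
\item $R$ is virtually F-regular;
\item $(R^{1/q},c^{1/q})\to(R^{1/pq},c^{1/pq})$ for some $q$;
\item $(R^{1/q},c^{1/q})\to(S,1)$ for some $q$ and some finite extension $S$;
\item there is a finite extension $S$ with $0^*_L=\ker(L\to S\otimes L)$ for every module $L$.
\end{enumerate}
The same extensions $S$ satisfy \textup{(3)} and \textup{(4)}. For such an $S$ we have $I^*=IS\cap R=IR^+\cap R$ for every ideal $I$, and tight closure in $R$ commutes with localization.
\end{theorem}

\begin{proof}
The image of a map $R^{1/q}\to R^+$ lies in a finite extension, so (1) implies (3). The converse follows from Lemma \ref{lem: test} (1), and (3) implies (2) by Lemma \ref{lem: test} (3). If $\iota$ is a map as in (2), then $\sigma(x)=\iota(x)^p$ is a $p$-linear operator on $R^{1/q}$ that fixes $c^{1/q}$. So (2) implies (3) by Lemma \ref{lem: fixed}.

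Let $S$ satisfy (3). If $u\in0^*_L$, then $c^{1/q}\otimes u=0$, and hence $1\otimes u=0$ in $S\otimes L$. The opposite inclusion is part of Lemma \ref{lem: test}, so $S$ satisfies (4).

Conversely, let $S$ satisfy (4), and suppose that $1\notin W:=\bigcup_qW_q(S)$. Choose $u\in S^\vee$ with $u(W)=0$ and $u(1)\neq0$. By \eqref{eq: dual}, $c^{1/q}\otimes u=0$ for all $q$, so $u\in0^*_{S^\vee}$. Then $1\otimes u=0$ in $S\otimes S^\vee$. Evaluating \eqref{eq: dual} at the identity of $S$ gives $u(1)=0$, a contradiction.

The formula for $I^*$ is the case $L=R/I$, together with $IR^+\cap R\subseteq I^*$. Condition (3) and the properties of $c$ persist under localization. Hence tight closure over a localization of $R$ is computed by the localization of $S$, which proves the last claim.
\end{proof}

Recall that a finitely generated module $N$ has \emph{finite F-representation type} if there are finitely generated modules $N_1,\dots,N_s$ such that every $N^{1/q}$ is a direct sum of copies of them.

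\begin{corollary}\label{cor: FFRT}
Let $R$ be an F-finite domain with a faithful finitely generated module of FFRT. Then $R$ is virtually F-regular. In particular, there is a finite extension $S$ with $I^*=IS\cap R$ for all ideals $I$.
\end{corollary}

\begin{proof}
Let $N$ be the module, and choose $x\in N$ and $0\neq a\in R$ with $(N,x)\to(R,a)$. Choose $q_0$ such that $W_q(N_i)=W_{q_0}(N_i)$ for all $i$ and all $q\geq q_0$. For such $q$ we have $(cx)^{1/q}\in W_q(N^{1/q})=W_{q_0}(N^{1/q})$. Therefore, for $q\gg0$,
\[
(R^{1/q_0},c^{1/q_0})\to(N^{1/q},(cx)^{1/q})\to(R^{1/q},(ca)^{1/q})\to(R^{1/pq_0},c^{1/pq_0}),
\]
where the last step is Lemma \ref{lem: test} (1). This is condition (2) of Theorem \ref{thm: virtual}.
\end{proof}

\section{Hilbert--Kunz multiplicity and colength}\label{sec: infimum}

\subsection{The infimum}
Let $R$ be a complete local domain and $X$ a finitely generated module. Let $S$ be a finite extension of $R$, or $S=R^+$. Then $S$ has a unique maximal ideal; call its residue field $k_S$. The number $\frk_S(S\otimes X)$ is the dimension over $k_S$ of the image of $\Hom(X,S)\to\Hom(X,k_S)$. Since a square matrix over $S$ is invertible once it is invertible over $k_S$, this is also the largest $n$ for which there are
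\begin{equation}\label{eq: dual bases}
x_1,\dots,x_n\in X\quad\text{and}\quad\psi_1,\dots,\psi_n\in\Hom(X,S)\quad\text{with}\quad\psi_i(x_j)=\delta_{ij}.
\end{equation}
Put $b_R(X)=\frk_{R^+}(R^+\otimes X)$. Clearly $\frk_S(S\otimes X)\leq b_R(X)\leq\rank X$.

\begin{theorem}\label{thm: main}
Let $R$ be an F-finite complete local domain of dimension $d\geq2$. Then
\[
\sst(R)=\lim_{q\to\infty}\frac{b_R(R^{1/q})}{\gamma(q)},
\]
and $\sst(R)>0$ if and only if $R$ is virtually F-regular.
\end{theorem}

\begin{proof}
\emph{Step 1: a lower bound.} Let $I$ be a tightly closed $\m$-primary ideal and $I\subsetneq J$. Let $X=R^{1/q}$ and $n=b_R(X)$, and choose $x_j,\psi_i$ as in \eqref{eq: dual bases} with $S=R^+$. The map
\[
(J/I)^n\to JX/IX,\qquad(w_j)\mapsto\sum_jw_jx_j,
\]
is injective. Indeed, if the sum lies in $IX$, then applying $\psi_i$ gives $w_i\in IR^+\cap R\subseteq I^*=I$. Taking lengths and letting $q\to\infty$, we obtain
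\begin{equation}\label{eq: lower}
\sst(R)\geq\limsup_{q\to\infty}\frac{b_R(R^{1/q})}{\gamma(q)}.
\end{equation}

\emph{Step 2: an upper bound from modules.} Let $L$ have finite length, and let $0\neq W\subseteq L$ satisfy $W\cap0^*_L=0$. Choose $L\to R/I$ as in Lemma \ref{lem: ideals}, and let $J/I$ be the image of $W$. By \eqref{eq: almost}, $W$ injects into $J^*/I^*$ and $\ehk(I^*)-\ehk(J^*)=\lambda(W\subseteq L)$. Hence
\begin{equation}\label{eq: upper}
\sst(R)\leq\frac{\lambda(W\subseteq L)}{\ell(W)}.
\end{equation}

\emph{Step 3: a gap implies virtual F-regularity.} Let $L$ have finite length, and suppose that $u\in L\setminus0^*_L$ satisfies $c^{1/q}\otimes u=0$ for some $q$. Zero is tightly closed in $L'=L/0^*_L$, and some multiple $v$ of the image of $u$ is a nonzero element of the socle of $L'$. The functor $T_{Rv\subseteq L'}$ has size $(\m,1)$. Since $c^{1/q}\otimes v=0$, its value on $R^{1/q}$ is a quotient of $R^{1/q}/(\m,c^{1/q})R^{1/q}$, which has length at most $C_1\gamma(q)/q$ for a constant $C_1$. By \eqref{eq: upper} and Lemma \ref{lem: uniform},
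\[
\sst(R)\leq\lambda(Rv\subseteq L')\leq\frac{C+C_1}{q},
\]
where $C$ and $C_1$ do not depend on $L$, $u$ or $q$.

Now assume that $\sst(R)>0$, and fix $q>(C+C_1)/\sst(R)$. We have shown that, in every module of finite length, $c^{1/q}\otimes u=0$ implies $u\in0^*_L$, and therefore $c^{1/pq}\otimes u=0$. By Lemma \ref{lem: pointed}, $(R^{1/q},c^{1/q})\to(R^{1/pq},c^{1/pq})$. So $R$ is virtually F-regular by Theorem \ref{thm: virtual}.

\emph{Step 4: the virtually F-regular case.} Let $S$ be as in Theorem \ref{thm: virtual} (4), and put $W=k_S^\vee\subseteq S^\vee$. Given $0\neq w\in W$, choose $s\in S$ with $w(s)\neq0$. Evaluating \eqref{eq: dual} at multiplication by $s$ shows that $1\otimes w\neq0$ in $S\otimes S^\vee$. Thus $W\cap0^*_{S^\vee}=0$, and $\lambda(W\subseteq S^\vee)>0$ by Lemma \ref{lem: positive}.

By \eqref{eq: dual}, the map $X\otimes W\to X\otimes S^\vee$ is dual to $\Hom(X,S)\to\Hom(X,k_S)$. Its image therefore has length $\ell(W)\frk_S(S\otimes X)$, and so
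\begin{equation}\label{eq: S}
0<\frac{\lambda(W\subseteq S^\vee)}{\ell(W)}\leq\liminf_{q\to\infty}\frac{b_R(R^{1/q})}{\gamma(q)}.
\end{equation}

The module $S^\vee$ is the increasing union of the modules $L_n=(S/\m^nS)^\vee$. These have finite length, contain $W$, and satisfy $W\cap0^*_{L_n}=0$. For fixed $q$, the kernels of $R^{1/q}\otimes W\to R^{1/q}\otimes L_n$ increase with $n$, and for $n\gg0$ they equal the kernel of the map to $R^{1/q}\otimes S^\vee$. All the functors involved have size $(\m,\ell(W))$, so Lemma \ref{lem: uniform} gives $\lambda(W\subseteq L_n)\to\lambda(W\subseteq S^\vee)$. By \eqref{eq: upper}, it follows that $\sst(R)\leq\lambda(W\subseteq S^\vee)/\ell(W)$. Together with \eqref{eq: lower} and \eqref{eq: S}, this proves the formula and shows that $\sst(R)>0$.

If $R$ is not virtually F-regular, then $\sst(R)=0$ by Step 3, and the formula follows from \eqref{eq: lower}.
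\end{proof}

We can now remove the assumption that $R$ is a complete domain.

\begin{corollary}\label{cor: general}
Let $R$ be an F-finite local ring of dimension $d\geq2$. Then $\sst(R)>0$ if and only if $\widehat R$ is equidimensional and $\widehat R/P$ is virtually F-regular for every minimal prime $P$ of $\widehat R$.
\end{corollary}

\begin{proof}
The ring $R$ is excellent, so $R_{\rm red}$ has a completely stable test element \cite[Theorem 6.1]{HH94}, and tight closure of $\m$-primary ideals commutes with completion. We may thus assume that $R$ is complete. If $R$ is not equidimensional, then the infimum is already zero on integrally closed ideals \cite[Proposition 22]{MQS}. Assume that $R$ is equidimensional. By Theorem \ref{thm: main}, it suffices to prove that
\[
\min_P\sst(R/P)\leq\sst(R)\leq\min_P\ell(R_P)\sst(R/P).
\]
We use the additivity formula $\ehk(I)=\sum_P\ell(R_P)\ehk(I,R/P)$.

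Let $I\subsetneq J$ be tightly closed, and let $I_P$ be the preimage in $R$ of $(I(R/P))^*$. Then $I=\bigcap_PI_P$, so $J/I$ embeds in $\bigoplus_P(J+I_P)/I_P$. The drop from $I$ to $J$ on $R/P$ is at least $\sst(R/P)\,\ell((J+I_P)/I_P)$. Summing over $P$ gives the first inequality.

For the second, fix $P$, and let $I\subsetneq J$ contain $P$ and have tightly closed images in $R/P$, with $I$ primary to $\m$. Choose $z\in\m\setminus P$ lying in all other minimal primes. Choose $y=y_2,\dots,y_d$ in $I$ so that $z,y$ is a system of parameters of $R/P$, and choose $t$ with $\m^t\subseteq zI+(y)+P$. Put
\[
I'=zI+(y)+\m^t,\qquad J'=zJ+(y)+\m^t.
\]
These ideals agree modulo every other minimal prime. Over $R/P$, colon capturing \cite[Theorem 7.9]{HH90} gives $(y)^{[q]}:z^q\subseteq((y)^{[q]})^*$, so a test element multiplies this colon into $(y)^{[q]}\subseteq I^{[q]}$. Hence multiplication by $z$ is an almost injective map $R/I\to R/(I'+P)$ of $R/P$-modules. By \eqref{eq: almost}, $J/I$ injects into $(J')^*/(I')^*$, and $\ehk(I')-\ehk(J')$ is $\ell(R_P)$ times the drop from $I$ to $J$ on $R/P$. This gives the second inequality.
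\end{proof}

\subsection{Finite covers}
From here to the end of the paper, $(R,\m,k)$ is a complete local domain of dimension $d\geq2$ and $k$ is algebraically closed. Then $\gamma(q)=q^d$, and $R^+$ has residue field $k$. Write $\m_+$ for the maximal ideal of $R^+$, and put
\[
X^{\rm ns}_R=\{x\in X:\psi(x)\in\m_+\text{ for all }\psi\in\Hom_R(X,R^+)\}.
\]
Then $b_R(X)=\ell(X/X^{\rm ns}_R)$, and $X\mapsto X/X^{\rm ns}_R$ is a functor of size $(\m,1)$.

\begin{theorem}\label{thm: covers}
Let $R'$ be a finite extension of $R$ of degree $n$. Then $\sst(R')\leq n\sst(R)$. Equality holds if $n=1$, or if $R$ and $R'$ are normal and the extension is \'etale in codimension one.

In particular, if $R$ is normal and $\sst(R)>0$, then the \'etale fundamental group of the regular locus of $\Spec R$ is finite, of order at most $1/\sst(R)$.
\end{theorem}

\begin{proof}
Let $X=(R')^{1/q}$. By Theorem \ref{thm: main} and Lemma \ref{lem: uniform},
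\[
b_R(X)/q^d\to n\sst(R)\qquad\text{and}\qquad b_{R'}(X)/q^d\to\sst(R').
\]
Every $R'$-linear map is $R$-linear, so $X^{\rm ns}_R\subseteq X^{\rm ns}_{R'}$, which gives the inequality. If $n=1$, then every $R$-linear map $X\to R^+$ is $R'$-linear, and equality holds.

In the remaining case, let $\tau_1,\dots,\tau_n$ be $R$-automorphisms of $R^+$ extending the $n$ embeddings of $R'$. Let $\psi\in\Hom_R(X,R^+)$, and choose a normal finite extension $S$ containing $\psi(X)$ and all $\tau_i(R')$. Over the fraction field of $R$, we can write $\psi=\sum_i\psi_i$ uniquely with $\psi_i(rx)=\tau_i(r)\psi_i(x)$ for $r\in R'$. The $\psi_i$ are the products of $\psi$ with the idempotents of the generic fiber of $R'\otimes S$.

If $P$ is a height one prime of $R$, then $(R'\otimes S)_P$ is \'etale over $S_P$, hence normal, and so it contains these idempotents. Thus $\psi_i(X)\subseteq\bigcap_PS_P=S$. Each $\tau_i^{-1}\psi_i$ is therefore an $R'$-linear map $X\to R^+$, and $\tau_i(\m_+)=\m_+$. It follows that $\psi(X^{\rm ns}_{R'})\subseteq\m_+$. So $X^{\rm ns}_R=X^{\rm ns}_{R'}$, and equality holds again.

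Finally, a connected finite \'etale cover of the regular locus extends by normalization to such an $R'$, and $\sst(R')\leq1$ by Theorem \ref{thm: main}. So its degree is at most $1/\sst(R)$.
\end{proof}

\begin{example}\label{ex: cone}
Let $V$ be a smooth projective variety with infinite \'etale fundamental group, and let $R$ be the completed section ring of an ample line bundle on $V$. A connected \'etale cover of $V$ gives a normal finite extension of $R$ of the same degree, \'etale away from $\m$. So $\sst(R)=0$. This applies to every curve of positive genus. In particular, \cite[Question 27]{MQS} has a negative answer in every characteristic.
\end{example}

\begin{example}\label{ex: quotient}
A regular ring has $\sst=1$. Thus $\sst(R)\geq1/n$ whenever $R$ has a regular finite extension of degree $n$. If a finite group $G$ of $k$-automorphisms of $k[[x_1,\dots,x_d]]$ acts freely in codimension one, then the ring of invariants has $\sst=1/|G|$ exactly. When $p$ divides $|G|$, this ring need not be Cohen--Macaulay.
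\end{example}

\subsection{A maximal Cohen--Macaulay module}
The Krull--Schmidt theorem holds over $R$. For indecomposable $N$, let $a_N(X)$ denote the multiplicity of $N$ as a direct summand of $X$.

\begin{theorem}\label{thm: module}
Suppose that $\sst(R)>0$. Then $R^+$ has an indecomposable finitely generated pure $R$-submodule $M$ containing $1$, and $M$ is unique up to isomorphism. Furthermore:
\begin{enumerate}
\item $M$ is maximal Cohen--Macaulay, and $I^*=IM:_RM$ for every ideal $I$;
\item $\sst(R)=\lim_{q\to\infty}a_M(R^{1/q})/q^d$;
\item if $R$ is normal and not strongly F-regular, then $p$ divides $\rank M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be as in Theorem \ref{thm: virtual} (3), and decompose it into indecomposable $R$-modules. Since $S$ is local, some component of $1$ is a unit of $S$. Multiplying the decomposition by the inverse of this unit, we get $S=M\oplus M'$ with $M$ indecomposable and $1\in M$. By Lemma \ref{lem: test} (3) and the choice of $S$, we have
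\begin{equation}\label{eq: M}
(S',1)\to(M,1)\qquad\text{and}\qquad(M,1)\to(R^{1/q},c^{1/q})
\end{equation}
for every finite extension $S'$ and every $q$.

The ring $\End(M)$ is local. So an endomorphism of $M$ that kills $1$ lies in the radical, and one that fixes $1$ is an automorphism. By \eqref{eq: M}, $M$ therefore splits from every finite extension $S'\supseteq S$, and hence $M$ is pure in $R^+$. Any other module $N$ as in the statement also splits from every finite extension containing it. This gives maps $M\to N$ and $N\to M$ that fix $1$. Both composites are automorphisms, so $M\cong N$.

(1) Every system of parameters is a regular sequence on $R^+$ \cite{HH92}, and hence on its pure submodule $M$. If $f\in I^*$, then $fS\subseteq IS$, so $fM\subseteq IM$. Conversely, $fM\subseteq IM$ implies $f\in IS\cap R=I^*$.

(2) Let $X=R^{1/q}$. Clearly $a_M(X)\leq b_R(X)$. Let $n$ be the length of the image of $c^{1/q}X$ in $X/X^{\rm ns}_R$. Then
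\[
b_R(X)-n\leq\ell\bigl(R/(\m^{[q]}+(c))\bigr)=O(q^{d-1}).
\]
Choose $x_1,\dots,x_n\in c^{1/q}X$ and maps $\psi_i\colon X\to R^+$ with $\psi_i(x_j)=\delta_{ij}$. By \eqref{eq: M}, there are maps $\chi_j\colon M\to X$ with $\chi_j(1)=x_j$, and we may replace the $\psi_i$ by maps $X\to M$ with the same values on the $x_j$. Each $\psi_i\chi_j-\delta_{ij}$ kills $1$, so it lies in the radical of $\End(M)$. The matrix $(\psi_i\chi_j)$ is thus invertible, and $a_M(X)\geq n$. Now apply Theorem \ref{thm: main}.

(3) Let $\rho\colon S\to M$ be the projection. For $s\in S$, the trace of the endomorphism $x\mapsto\rho(sx)$ of $M$ is integral over $R$, so it lies in $R$. This defines an $R$-linear map $S\to R$ sending $1$ to $\rank M$. If $p\nmid\rank M$, then $(S,1)\to(R,1)$. By Lemma \ref{lem: test} (1), each $a\neq0$ then satisfies $(R^{1/q},a^{1/q})\to(R,1)$ for $q\gg0$, so $R$ is strongly F-regular.
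\end{proof}

By (2), $M$ is an F-contributor in the sense of Yao \cite{Yao}. If $R$ is strongly F-regular, then $M=R$, and (2) recovers the description of the F-signature in \cite{PT}.

\begin{corollary}\label{cor: 1/p}
Let $\overline R$ be the normalization of $R$. If $\overline R$ is strongly F-regular, then $\sst(R)=\fsig(\overline R)$. Otherwise $\sst(R)\leq1/p$.
\end{corollary}

\begin{proof}
We have $\sst(R)=\sst(\overline R)$ by Theorem \ref{thm: covers}, so we may assume that $R$ is normal. If $\sst(R)>0$, then $\sst(R)\rank M\leq1$ by Theorem \ref{thm: module} (2). Now use Theorem \ref{thm: module} (3).
\end{proof}

\begin{example}
The bound is sharp. Let $R=k[[x,y,z]]/(z^p-f(x,y))$ be a normal domain that is not strongly F-regular. It has the regular extension $k[[x^{1/p},y^{1/p}]]$ of degree $p$. So $\sst(R)=1/p$ by Example \ref{ex: quotient} and Corollary \ref{cor: 1/p}. For instance, $x^2+y^3+z^5$ gives $\sst=1/p$ for $p=2,3,5$, while the F-signature is zero for these primes.
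\end{example}

\begin{remark}
The F-signatures of the reductions modulo $p\gg0$ of a complex singularity of klt type are bounded away from zero \cite{AA,LP}, and among normal singularities this property characterizes klt type \cite{AA}. By Corollary \ref{cor: 1/p}, the same characterization holds, in dimension at least two, with $\sst$ of the completed geometric reductions in place of the F-signature.
\end{remark}

\section{Denominators of Hilbert--Kunz multiplicities}\label{sec: denominators}

We keep the assumptions that $R$ is a complete local domain of dimension $d\geq2$ and that $k$ is algebraically closed. Let $\Gamma\subseteq\mathbb R$ be the subgroup generated by the numbers $\ehk(L)$, with $L$ of finite length. The next lemma shows that $\Gamma$ controls the density of every summand of Frobenius.

\begin{lemma}\label{lem: density}
For every indecomposable finitely generated module $N$, the limit $\delta(N)=\lim a_N(R^{1/q})/q^d$ exists and lies in the closure of $\Gamma$.
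\end{lemma}

\begin{proof}
Write $X_l=X/\m^lX$ and $X_\infty=X$. For finitely generated $X,Y$ and $1\leq l\leq\infty$, let $H_l(X,Y)$ be the image of $\Hom(X_l,Y_l)$ in $\Hom(X_1,Y_1)$. These finite-dimensional spaces decrease with $l$. By the Mittag-Leffler argument of Lemma \ref{lem: pointed}, they equal $H_\infty(X,Y)$ for $l\gg0$.

We consider only those $l$ for which $H_l(N,N)=H_\infty(N,N)$. This ring is a nonzero quotient of $\End(N)$, so it is local with a residue map $\epsilon$ onto $k$. For finite $l$ it is the quotient of $\End(N_l)$ by a nilpotent ideal. Thus $\End(N_l)$ is local with residue field $k$, and $N_l$ is indecomposable. Put
\[
T_l(X)=H_l(N,X)\big/\{\chi:\epsilon(\psi\chi)=0\text{ for all }\psi\in H_l(X,N)\}.
\]
This is a functor of size $(\m,\ell(N_1))$. Its length on $X$ is the rank of the pairing $(\psi,\chi)\mapsto\epsilon(\psi\chi)$, which is $a_{N_l}(X_l)$. For fixed $X$, we have $T_l(X)=T_\infty(X)$ when $l\gg0$. So Lemma \ref{lem: uniform} shows that $\delta(N)=\lambda(T_\infty)$ exists and equals $\lim_l\lambda(T_l)$.

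It remains to show that $\lambda(T_l)\in\Gamma$ for finite $l$. Over the Artinian ring $R/\m^l$ there is a right almost split map $Z\to N_l$ \cite[Section V.1]{ARS}; let $K$ be its kernel. By definition, the image of $\Hom(X,Z)\to\Hom(X,N_l)$ consists of the maps $X_l\to N_l$ that are not split surjections. This subspace has codimension $a_{N_l}(X_l)$. By \eqref{eq: dual},
\[
\ell(T_l(X))=\ell(X\otimes N_l^\vee)-\ell(X\otimes Z^\vee)+\ell(X\otimes K^\vee).
\]
Hence $\lambda(T_l)=\ehk(N_l^\vee)-\ehk(Z^\vee)+\ehk(K^\vee)\in\Gamma$.
\end{proof}

\begin{theorem}\label{thm: denominators}
The following are equivalent:
\begin{enumerate}
\item the numbers $\ehk(I)$, with $I$ an $\m$-primary ideal, are not dense modulo $\ZZ$;
\item there is an integer $n\geq1$ with $n\ehk(I)\in\ZZ$ for every $\m$-primary ideal $I$;
\item some faithful finitely generated $R$-module has FFRT.
\end{enumerate}
If \textup{(2)} holds, then $\sst(R)$ is a positive multiple of $1/n$ and the module $M$ of Theorem \ref{thm: module} has FFRT. More precisely, the ranks of the distinct indecomposable summands of all the modules $M^{1/q}$ add up to at most $n$. If $R$ is strongly F-regular, then these conditions are equivalent to $R$ having FFRT.
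\end{theorem}

\begin{proof}
By Lemma \ref{lem: ideals}, the numbers $\ehk(I)$ and the numbers $\ehk(L)$ have the same image in $\mathbb R/\ZZ$. Taking direct sums of modules shows that this image is a subsemigroup, so it is either finite or dense. Thus (1) and (2) are equivalent, and (2) says that $\Gamma\subseteq\frac1n\ZZ$.

Assume (2). Let $I\subsetneq J$ be tightly closed. If $J/I$ has a nonzero element outside the tight closure of zero, as it does here, Lemma \ref{lem: positive} makes the drop positive. More generally, for $L$ of finite length and $v\in L\setminus0^*_L$, the number $\lambda(Rv\subseteq L)$ is a positive element of $\Gamma$, and so it is at least $1/n$. Step 3 of the proof of Theorem \ref{thm: main} uses only a uniform lower bound for these numbers. Hence $R$ is virtually F-regular, and $\sst(R)=\delta(M)>0$ by Theorems \ref{thm: main} and \ref{thm: module}.

Let $N$ be an indecomposable summand of some $M^{1/q_0}$. Then $a_N(R^{1/qq_0})\geq a_M(R^{1/q})$, so $\delta(N)\geq\delta(M)/q_0^d>0$. By Lemma \ref{lem: density}, $\delta(N)$ is a multiple of $1/n$; in particular, so is $\sst(R)$. Thus $\delta(N)\geq1/n$. On the other hand, comparing ranks in $R^{1/q}$ gives
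\[
\sum_N\delta(N)\rank N\leq1
\]
for any finite set of pairwise non-isomorphic such $N$. All of them are torsion-free, so there are only finitely many, and their ranks add up to at most $n$. This proves (3). If $R$ is strongly F-regular, then $M=R$, so $R$ has FFRT.

The implication (3)$\Rightarrow$(2) is the standard argument of \cite{SVdB,Seibert}. Let $N$ be faithful with FFRT. The operation $(-)^{1/p}$ acts by an integer matrix on the free abelian group generated by the indecomposable summands of the modules $N^{1/q}$. Write its characteristic polynomial as $(t-p^d)^mQ(t)$, with $Q\in\ZZ[t]$ and $Q(p^d)\neq0$. For any $\m$-primary ideal $I$, the integers $h_e=\ell(N/I^{[p^e]}N)$ satisfy the linear recurrence given by this polynomial. Let $(h'_e)$ be the integer sequence obtained by applying $Q$, evaluated at the shift operator, to $(h_e)$. Then $h'_e/p^{de}$ is a polynomial in $e$ that converges to $Q(p^d)\rank(N)\ehk(I)$. It is therefore constant, equal to $h'_0\in\ZZ$. So $|Q(p^d)|\rank N$ is a common denominator.
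\end{proof}

A domain with a strongly F-regular finite extension is virtually F-regular. Theorem \ref{thm: module} provides a module that plays the role of such an extension, but it does not provide a ring. We have not been able to decide the following.

\begin{question}
Does every virtually F-regular complete local domain have a strongly F-regular finite extension?
\end{question}

\begin{thebibliography}{CRST18}

\bibitem[AL03]{AL} I.~M. Aberbach and G.~J. Leuschke, \emph{The F-signature and strong F-regularity}, Math. Res. Lett. \textbf{10} (2003), 51--56.

\bibitem[AA26]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the F-signature and pure descent of klt singularities}, arXiv:2611.26163.

\bibitem[ARS95]{ARS} M.~Auslander, I.~Reiten and S.~O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem[Bre13]{Brenner} H.~Brenner, \emph{Irrational Hilbert--Kunz multiplicities}, arXiv:1305.5873.

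\bibitem[BM10]{BM} H.~Brenner and P.~Monsky, \emph{Tight closure does not commute with localization}, Ann. of Math. \textbf{171} (2010), 571--588.

\bibitem[CRST18]{CRST} J.~Carvajal-Rojas, K.~Schwede and K.~Tucker, \emph{Fundamental groups of F-regular singularities via F-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 993--1016.

\bibitem[GO08]{GO} O.~Gabber and F.~Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. \textbf{174} (2008), 47--80.

\bibitem[HH90]{HH90} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HH92]{HH92} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem[HH94]{HH94} M.~Hochster and C.~Huneke, \emph{F-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

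\bibitem[HH00]{HH00} M.~Hochster and C.~Huneke, \emph{Localization and test exponents for tight closure}, Michigan Math. J. \textbf{48} (2000), 305--329.

\bibitem[HY22]{HY} M.~Hochster and Y.~Yao, \emph{The F-rational signature and drops in the Hilbert--Kunz multiplicity}, Algebra Number Theory \textbf{16} (2022), 1777--1809.

\bibitem[HL07]{HL} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007), 498--504.

\bibitem[LP26]{LP} H.~Luo and T.~Polstra, \emph{Uniform bounds of F-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[MQS23]{MQS} L.~Ma, P.~H. Quy and I.~Smirnov, \emph{Colength, multiplicity, and ideal closure operations II}, arXiv preprint, 2023.

\bibitem[Mon83]{Monsky} P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Mum70]{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

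\bibitem[PT18]{PT} T.~Polstra and K.~Tucker, \emph{F-signature and Hilbert--Kunz multiplicity: a combined approach and comparison}, Algebra Number Theory \textbf{12} (2018), 61--97.

\bibitem[Pre09]{Prest} M.~Prest, \emph{Purity, spectra and localisation}, Cambridge Univ. Press, 2009.

\bibitem[ST12]{ST} K.~Schwede and K.~Tucker, \emph{A survey of test ideals}, in Progress in commutative algebra 2, de Gruyter, 2012, 39--99.

\bibitem[Sei97]{Seibert} G.~Seibert, \emph{The Hilbert--Kunz function of rings of finite Cohen--Macaulay type}, Arch. Math. \textbf{69} (1997), 286--296.

\bibitem[Smi94]{Smith94} K.~E. Smith, \emph{Tight closure of parameter ideals}, Invent. Math. \textbf{115} (1994), 41--60.

\bibitem[Smi01]{Smith01} K.~E. Smith, \emph{Tight closure commutes with localization in binomial rings}, Proc. Amer. Math. Soc. \textbf{129} (2001), 667--669.

\bibitem[SV97]{SVdB} K.~E. Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. \textbf{75} (1997), 32--62.

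\bibitem[Tuc12]{Tucker} K.~Tucker, \emph{F-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\bibitem[WY04]{WY} K.-i. Watanabe and K.-i. Yoshida, \emph{Minimal relative Hilbert--Kunz multiplicity}, Illinois J. Math. \textbf{48} (2004), 273--294.

\bibitem[Yao05]{Yao} Y.~Yao, \emph{Modules with finite F-representation type}, J. London Math. Soc. \textbf{72} (2005), 53--72.

\end{thebibliography}

\end{document}
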